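\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AAT}{The Adic Annihilator Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\begin{document}

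\title{An annihilator theorem for adic filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Faltings' annihilator theorem from a module $M$ to the inverse system $\{M/I^tM\}$. The necessary and sufficient condition is Faltings' inequality with an analytic spread subtracted. Over an excellent ring of finite dimension, the annihilator and the Artin--Rees number can be chosen independently of~$I$. As an application, we determine when the theorem on formal functions holds for local cohomology with a bounded shift, and we show that one shift serves for all ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian ring. Given an ideal $I$ and primes $\fq \subset \fp$ with $I \subset \fp$, we write $\ell_I(\fp/\fq)$ for the analytic spread of $I(A/\fq)_\fp$. It lies between $0$ and $\height \fp/\fq$. The depth of the zero module is~$\infty$. This article concerns the following statement about~$A$.

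\begin{AAT}
Take a finitely generated $A$-module $M$, an ideal $I$, an integer $n$ and specialization-closed subsets $Y$, $Z$ of $\spec A$. Then \textup{(1)} and \textup{(2)} below are equivalent\textup:
\begin{itemize}
\item[(1)] $\depth M_\fq + \height \fp/\fq - \ell_I(\fp/\fq) \geq n$ whenever $\fq \notin Y$ and $\fp \in V(\fq + I) \cap Z$\textup;
\item[(2)] there are an ideal $\fb$ with $V(\fb) \subset Y$ and an integer $k \geq 0$ such that $\fb$ annihilates the image of
$$
H_Z^p(M/I^{t+k}M) \longrightarrow H_Z^p(M/I^tM)
$$
for all $t \geq 1$ and all $p < n$.
\end{itemize}
\end{AAT}

The case $I = 0$ is the annihilator theorem of Faltings~\cite{F78}. Raghavan~\cite{Rag} studied the uniformity of $\fb$ in that case. Kawasaki~\cite{K1} proved it, with a uniform $\fb$, under the conditions (C1)--(C3) below, and Takahashi~\cite{Tak} extended it to complexes. The case $n = 1$, $Y = \emptyset$ is the criterion for the saturated powers of $I$ to be linearly equivalent to the ordinary powers; see Schenzel~\cite{Sch86} and Verma~\cite{Ver}. We prove the statement in general.

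\begin{thm} \label{thm:main}
The adic annihilator theorem is true for $A$ under the conditions
\begin{itemize}
\item[(C1)] $A$ is universally catenary\textup;
\item[(C2)] every local ring of $A$ has Cohen--Macaulay formal fibers\textup;
\item[(C3)] every $A$-algebra of finite type has open Cohen--Macaulay locus.
\end{itemize}
Moreover there are primes $\fq_1$, \dots, $\fq_s$, not necessarily distinct and depending only on~$M$, such that one can always take $\fb = \prod_{\fq_\nu \in Y} \fq_\nu$. If $A$ is excellent and has finite dimension, then $k$ can also be chosen to depend only on~$M$, and not on $I$, $Y$, $Z$ or~$n$.
\end{thm}

The hypotheses of the first assertion cannot be relaxed if one wants it for all algebras essentially of finite type over~$A$. By Faltings~\cite{F81}, the case $I = 0$ then already forces (C1)--(C3).

Condition (1) involves neither the depths of the modules $M/I^tM$ nor those of the Rees module. For this reason the shift $k$ is unavoidable. For example, let $A = K[[x,y,z]]$ over a field $K$, with maximal ideal~$\fm$, and let $I = (x^2, y^2, xyz)$. The analytic spread is $2$, so (1) holds for $M = A$, $Y = \emptyset$, $Z = \{\fm\}$ and $n = 1$. Yet $x^{2t-1}y$ gives a non-zero element of $H_\fm^0(A/I^t)$ for every~$t$.

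The systems $\{H_Z^p(M/I^tM)\}$ are central to the Lefschetz and algebraization theorems of Grothendieck~\cite{SGA2} and Faltings~\cite{F79}. Their inverse limits are controlled by depth and cohomological dimension; see also~\cite{Sch07}. Theorem~\ref{thm:main} shows that, once a bounded shift is required, the analytic spread takes the place of the cohomological dimension and gives an exact criterion. One consequence is that the inequality of Burch~\cite{Bur} and Brodmann~\cite{Bro} for the depth of powers becomes an equality for every Cohen--Macaulay module when such a shift is allowed (Corollary~\ref{cor:burch}).

The independence of $k$ from $I$ rests on the uniform Artin--Rees and Brian\c con--Skoda theorems. Huneke~\cite{Hun} conjectured these for excellent rings of finite dimension, and Ma, McDonald, R.G. and Schwede~\cite{MMRS} proved them. We do not determine the weakest hypotheses under which $k$ is uniform. In the last section we obtain a uniform theorem on formal functions, for local cohomology and for proper morphisms.

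\section{Preliminaries}

We begin with some language for inverse systems.

\begin{dfn}
A \emph{tower} is an inverse system $\{X_t\}_{t \geq 1}$ of $A$-modules. It is \emph{$(\fb,k)$-null} if the ideal $\fb$ annihilates the image of $X_{t+k} \to X_t$ for every~$t$. It is \emph{$k$-null} if it is $(A,k)$-null. A morphism of towers is a \emph{$k$-isomorphism} if its kernel and cokernel are $k$-null.
\end{dfn}

Being $(\fb,k)$-null is preserved by subquotients, direct sums and covariant $A$-linear functors. Suppose that $X' \to X \to X''$ is exact, that $X'$ is $(\fb',k')$-null and that $X''$ is $(\fb'',k'')$-null. A diagram chase shows that $X$ is $(\fb'\fb'',k'+k'')$-null. In particular, the composite of a $k$-isomorphism and a $k'$-isomorphism is a $(k+k')$-isomorphism. We use these facts without further comment.

\begin{thm}[\cite{MMRS}] \label{thm:MMRS}
Let $B$ be an excellent ring of finite dimension.

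\textup{(1)} For finitely generated $B$-modules $N' \subset N$, there is $k$ such that $J^{t+k}N \cap N' \subset J^tN'$ for all ideals $J$ and all $t \geq 0$.

\textup{(2)} If $B$ is reduced, there is $c$ such that the integral closure of $J^{t+c}$ is contained in $J^t$ for all ideals $J$ and all $t \geq 0$.
\end{thm}

The same integers work for every localization of~$B$.

\begin{lem} \label{lem:tor}
Let $B$ be a Noetherian ring, $N$ a finitely generated $B$-module, $J$ an ideal and $i > 0$. Then $\{\tor_i^B(N, B/J^t)\}$ is $k$-null for some~$k$. If $B$ is excellent of finite dimension, $k$ can be chosen independently of~$J$.
\end{lem}

\begin{proof}
Let $N' \subset F$ be an $i$-th syzygy of $N$ inside the preceding finitely generated free module. The tower is $\{(J^tF \cap N')/J^tN'\}$. Apply the Artin--Rees lemma or Theorem~\ref{thm:MMRS}.
\end{proof}

Complexes are indexed cohomologically and $H_i = H^{-i}$. Let $x = x_1$, \dots, $x_r$ be elements of a Noetherian ring $R$, generating an ideal~$Q$. Put $B = R[T_1, \dots, T_r]$ and $J = (T_1 - x_1, \dots, T_r - x_r)$. Regard $R$ as a $B$-algebra by $T_i \mapsto 0$ and set
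$$
P_t(x) = R \lt_B B/J^t.
$$
These are the Buchsbaum--Eisenbud complexes used in~\cite{MMRS}. For an $R$-module $E$ we have $H_i(E \lt_R P_t(x)) = \tor_i^B(E, B/J^t)$. This module is annihilated by~$Q^t$, and it equals $E/Q^tE$ if $i = 0$. It vanishes if $i > r$, because $J$ is generated by a regular sequence of length~$r$.

\begin{lem} \label{lem:dim}
Suppose that $\{H_b(P_t(x))\}$ is $k$-null for $1 \leq b \leq r$. Then the tower $\{\tor_i^R(E, R/Q^t)\}$ is $rk$-null for every $R$-module $E$ and every $i > r$.
\end{lem}

\begin{proof}
The triangle $\tau^{<0}P_t(x) \to P_t(x) \to R/Q^t$ embeds $\tor_i^R(E, R/Q^t)$ in $H_{i-1}(E \lt_R \tau^{<0}P_t(x))$. The latter has a natural filtration whose factors are subquotients of $\tor_{i-1-b}^R(E, H_b(P_t(x)))$ for $1 \leq b \leq r$.
\end{proof}

We treat two cases at once.
\begin{itemize}
\item[(F)] The ideal $I$ is fixed. We choose generators $x = x_1$, \dots, $x_\mu$ and put $\Lambda_t = P_t(x)$.
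\item[(U)] The ring $A$ is excellent of dimension $d < \infty$ and $I$ varies over all ideals. We put $\Lambda_t = A/I^t$.
\end{itemize}
A \emph{constant} is an integer which is independent of $Y$, $Z$ and~$n$, and in case (U) also of~$I$. In both cases there are natural maps $A \to \Lambda_t \to A/I^t$, and $H_0(N \lt_A \Lambda_t) = N/I^tN$ for any module~$N$. Lemma~\ref{lem:tor} gives:
\begin{itemize}
\item[($*$)] for a finitely generated $A$-module $N$ and $i > 0$, there is a constant $k$ such that $\{H_i(N \lt_A \Lambda_t)\}$ is $k$-null.
\end{itemize}

Let $D_f^b(A)$ be the derived category of complexes with bounded, finitely generated cohomology. For $X \in D_f^b(A)$, the depth of $X_\fp$ is the infimum of those $i$ with $H_{\fp A_\fp}^i(X_\fp) \ne 0$. For a specialization-closed set $Z$, let $\Gamma_Z$ be the functor of sections supported in~$Z$, and let $H_Z^p$ be the cohomology of~$\RG_Z$. Recall the projection formula $\RG_Z(X \lt_A W) \cong \RG_Z(X) \lt_A W$; see \cite[Section~3]{Lip}. We define a tower by
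$$
\cH_Z^p(X) = \{H_Z^p(X \lt_A \Lambda_t)\}_{t \geq 1}.
$$
A triangle of complexes gives a long exact sequence of these towers.

\begin{lem} \label{lem:compare}
\textup{(1)} For a finitely generated module $M$, there is a constant $k$ such that $\cH_Z^p(M) \to \{H_Z^p(M/I^tM)\}$ is a $k$-isomorphism for all $p \geq 0$. In case \textup{(F)} this holds for all $p \in \mathbb Z$.

\textup{(2)} For $X \in D_f^b(A)$, there is a constant $k$ such that the natural map $\{H^p(X)/I^tH^p(X)\} \to \{H^p(X \lt_A \Lambda_t)\}$ is a $k$-isomorphism for all $p \geq 0$.
\end{lem}

\begin{proof}
(1) The kernel and the cokernel are subquotients of $H_Z^p$ and $H_Z^{p+1}$ of $\tau^{<0}(M \lt_A \Lambda_t)$. These have filtrations whose factors are subquotients of $H_Z^a(H_b(M \lt_A \Lambda_t))$, where $b > 0$ and $a - b$ is $p$ or $p+1$. In case (F) only $b \leq \mu$ occurs. In case (U) the functor $\Gamma_Z$ has cohomological dimension at most~$d$, so only $b \leq d$ occurs. Now use~($*$).

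(2) We have $H^p(\tau^{\leq p}X \lt_A \Lambda_t) = H^p(X)/I^tH^p(X)$. The cohomology of $\tau^{>p}X \lt_A \Lambda_t$ in degrees $p-1$ and $p$ is filtered by subquotients of $H_i(H^j(X) \lt_A \Lambda_t)$ with $0 < i \leq j + 1$. Only finitely many $H^j(X)$ are non-zero, so ($*$) applies again.
\end{proof}

The analytic spread enters through the next result. It is important that $E$ need not be finitely generated.

\begin{thm} \label{thm:key}
Let $\fq$ be a prime, $D = A/\fq$ and $i \geq 0$. There is a constant $k$ such that $\{H_i(E \lt_A \Lambda_t)\}$ is $k$-null for every $\fp \in V(\fq + I)$ with $\ell_I(\fp/\fq) < i$ and every $D_\fp$-module~$E$.
\end{thm}

\begin{proof}
Consider the spectral sequence
$$
\tor_a^D(E, H_b(D \lt_A \Lambda_t)) \Rightarrow H_{a+b}(E \lt_A \Lambda_t).
$$
The terms with $0 < b \leq i$ are handled by~($*$), independently of $\fp$ and~$E$. It remains to treat $\{\tor_i^D(E, D/I^tD)\}$.

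Let $u$ be a variable and $R = D[u]_{\fp D[u]}$. This ring is faithfully flat over $D_\fp$, so we may consider $\{\tor_i^R(E', R/I^tR)\}$ instead, where $E' = E \otimes_{D_\fp} R$. The residue field of $R$ is infinite. Hence $IR$ has a reduction $Q$ generated by elements $y = y_1$, \dots, $y_r$ of $ID[u]$, where $r = \ell_I(\fp/\fq) < i$. Choose $c$ and $k'$ such that
\begin{equation} \label{eq:ck}
\begin{gathered}
I^{t+c}R \subset Q^t \quad \text{for all $t$}, \\
\text{$\{H_b(P_t(y))\}$ is $k'$-null for $1 \leq b \leq r$}.
\end{gathered}
\end{equation}
The transition map of length $c + rk'$ factors as
$$
R/I^{t+c+rk'}R \to R/Q^{t+rk'} \to R/Q^t \to R/I^tR.
$$
By Lemma~\ref{lem:dim}, the tower in question is $(c + rk')$-null. We must bound $c$ and $k'$ by constants independent of~$\fp$.

In case (U), the ideal $I^{t+c}R$ is integral over $Q^{t+c}$. So we may take the integer $c$ which Theorem~\ref{thm:MMRS}~(2) provides for $D[u]$. To obtain $k'$, apply Lemma~\ref{lem:tor} to the ring $D[u,T_1,\dots,T_r]$ and the module $D[u]$, for each $r < i$, and localize. In the definition of $P_t(y)$ the sequence $y$ affects only the ideal~$J$, so $k'$ does not depend on it.

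In case (F), there are $g \in D[u] \setminus \fp D[u]$ and $c$ such that $I^{c+1}D[u]_g = (y)I^cD[u]_g$. Choose $k'$ by Lemma~\ref{lem:tor} for the sequence $y$ in~$D[u]$. Then \eqref{eq:ck} holds with the same $y$, $c$ and $k'$ at every prime $\fp'$ of $D$ with $g \notin \fp'D[u]$. Such primes form an open neighborhood of~$\fp$. Every subset of $\spec D$ is quasi-compact, so finitely many of these neighborhoods cover the primes under consideration.
\end{proof}

Finally we turn to Cousin complexes~\cite{Sha}. For a prime $\fq$, let $C(\fq)$ be the Cousin complex of $A/\fq$ with the term of degree $-1$ removed. It is a complex of $A/\fq$-modules with
$$
C(\fq)^h = \bigoplus_{\fp \supset \fq,\ \height \fp/\fq = h} E(\fp,\fq).
$$
Here $E(\fp,\fq)$ is an $(A/\fq)_\fp$-module each of whose elements is annihilated by a power of~$\fp$, and $E(\fq,\fq)$ is the residue field~$\kappa(\fq)$.

The minimal injective resolution of $E(\fp,\fq)$ over $A$ consists of direct sums of the injective hull of~$A/\fp$. Therefore $\RG_Z C(\fq)$ is the subcomplex $\Gamma_Z C(\fq)$ formed by the summands with $\fp \in Z$. For the same reason
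$$
\depth C(\fq)_\fp \geq \height \fp/\fq \quad \text{for $\fp \supset \fq$}.
$$
We use (C2) and (C3) only through the following special case of Kawasaki's finiteness theorem.

\begin{thm}[{\cite[Theorem~1.1]{K2}}] \label{thm:cousin}
Under \textup{(C1)--(C3)}, the complex $C(\fq)$ belongs to $D_f^b(A)$ for every prime~$\fq$.
\end{thm}

The next lemma builds an arbitrary complex out of Cousin complexes. Its proof is modelled on the construction of perverse coherent $t$-structures~\cite{AB}, with Cousin complexes in place of dualizing complexes.

\begin{lem} \label{lem:dev}
Suppose \textup{(C1)--(C3)} and let $X \in D_f^b(A)$. There are primes $\fr_\nu \subset \fq_\nu$, integers $j_\nu$ and triangles
$$
X_\nu \to X_{\nu-1} \to C(\fq_\nu)[-j_\nu] \qquad (1 \leq \nu \leq s)
$$
such that $X_0 = X$, $X_s = 0$ and $j_\nu \geq \depth X_{\fr_\nu} + \height \fq_\nu/\fr_\nu$.
\end{lem}

\begin{proof}
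Put $\varphi(\fp) = \min_{\fr \subset \fp} (\depth X_\fr + \height \fp/\fr) \in \mathbb Z \cup \{\infty\}$. Since $A$ is catenary, $\varphi(\fp) \leq \varphi(\fq) + \height \fp/\fq$ for $\fq \subset \fp$. Call $W \in D_f^b(A)$ \emph{admissible} if $\depth W_\fp \geq \varphi(\fp)$ for all~$\fp$. The complex $X$ is admissible.

Let $W \ne 0$ be admissible and let $\fq$ be a minimal prime of its support. The cohomology of $W_\fq$ has finite length. Let $j$ be its highest non-zero degree, so that $j \geq \depth W_\fq \geq \varphi(\fq)$. There is a morphism
$$
W_\fq \to \kappa(\fq)[-j] = C(\fq)_\fq[-j]
$$
which is surjective on~$H^j$. Homomorphisms in $D_f^b(A)$ commute with localization. Hence a multiple of this morphism by a unit of $A_\fq$ comes from a morphism $W \to C(\fq)[-j]$.

Complete it to a triangle $W' \to W \to C(\fq)[-j]$. Then $W' \in D_f^b(A)$ by Theorem~\ref{thm:cousin}. Outside $V(\fq)$ it agrees with~$W$, and for $\fp \supset \fq$ we have
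$$
\depth W'_\fp \geq \min\{\depth W_\fp,\ j + 1 + \height \fp/\fq\} \geq \varphi(\fp).
$$
So $W'$ is admissible. Its support is contained in that of~$W$, and the total length of its cohomology at $\fq$ is smaller by one. After finitely many repetitions with the same $\fq$, the support becomes strictly smaller. As $\spec A$ is Noetherian, this process leads from $X$ to $0$ in finitely many steps. At each step $j_\nu \geq \varphi(\fq_\nu)$, which provides~$\fr_\nu$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

We prove the implication (1) $\Rightarrow$ (2) for complexes. Note that excellent rings satisfy (C1)--(C3).

\begin{thm} \label{thm:suff}
Suppose \textup{(C1)--(C3)}. Let $X \in D_f^b(A)$ and let $\fq_1$, \dots, $\fq_s$ be as in Lemma~\textup{\ref{lem:dev}}. There is a constant $k$ with the following property. If
\begin{itemize}
\item[(A)] $\depth X_\fq + \height \fp/\fq - \ell_I(\fp/\fq) \geq n$ whenever $\fq \notin Y$ and $\fp \in V(\fq + I) \cap Z$,
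\end{itemize}
then, with $\fb = \prod_{\fq_\nu \in Y} \fq_\nu$,
\begin{itemize}
\item[(B)] $\cH_Z^p(X)$ is $(\fb,k)$-null for $-1 \leq p < n$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\nu$ and write $\fq$, $\fr$, $j$ for $\fq_\nu$, $\fr_\nu$, $j_\nu$. If $\fq \in Y$, we use only that $\cH_Z^p(C(\fq)[-j])$ is annihilated by~$\fq$. If $\fq \notin Y$, we show that this tower is $k_\nu$-null for $-1 \leq p < n$, with a constant~$k_\nu$. The long exact sequences of the triangles in Lemma~\ref{lem:dev} then give (B) with $k = \sum k_\nu$.

Assume that $\fq \notin Y$. Then $\fr \notin Y$ as well. Let $\fp \in V(\fq + I) \cap Z$. The analytic spread does not increase on passing to a quotient ring, so $\ell_I(\fp/\fq) \leq \ell_I(\fp/\fr)$. By catenarity and (A),
\begin{equation} \label{eq:ineq}
j + \height \fp/\fq - \ell_I(\fp/\fq)
\geq \depth X_\fr + \height \fp/\fr - \ell_I(\fp/\fr) \geq n.
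\end{equation}

The projection formula gives
$$
\cH_Z^p(C(\fq)[-j]) = \{H^{p-j}(\Gamma_Z C(\fq) \lt_A \Lambda_t)\}.
$$
Filter $\Gamma_Z C(\fq)$ by its terms. The induced filtration of this tower has factors which are subquotients of
\begin{equation} \label{eq:factors}
\bigoplus_{\fp \in V(\fq) \cap Z,\ \height \fp/\fq = h}
\{H_i(E(\fp,\fq) \lt_A \Lambda_t)\},
\qquad p = j + h - i.
\end{equation}
In case (F) only $0 \leq i \leq \mu$ contributes. In case (U) we have $h \leq d$ and $p \geq -1$, so only $0 \leq i \leq j + d + 1$ contributes. Thus $i$ lies in a fixed finite range.

A summand of \eqref{eq:factors} with $I \not\subset \fp$ is zero, because its terms are $A_\fp$-modules annihilated by powers of~$I$. If $I \subset \fp$, then \eqref{eq:ineq} and $p < n$ give $i > \ell_I(\fp/\fq)$. By Theorem~\ref{thm:key}, all these summands are null with one constant for each~$i$. We take for $k_\nu$ the sum of these constants.
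\end{proof}

Combining Theorem~\ref{thm:suff} with Lemma~\ref{lem:compare}~(1), we obtain (1) $\Rightarrow$ (2) and the assertions of Theorem~\ref{thm:main} about $\fb$ and~$k$. The converse needs only~(C1).

\begin{thm} \label{thm:nec}
If $A$ is universally catenary, then \textup{(2)} implies \textup{(1)} in the adic annihilator theorem.
\end{thm}

We work in case (F). Given a prime $\fq$, call a tower \emph{$\fq$-negligible} if it is $(bA,k)$-null for some $b \notin \fq$ and some~$k$. Such towers are closed under subquotients and extensions. We start with a claim which allows us to replace $M$ by~$A/\fq$.

\begin{claim}
Let $(A,\fm)$ be local, $M$ a finitely generated module, $\fq \in \supp M$ and $D = A/\fq$. If $\{H_\fm^p(M/I^tM)\}$ is $\fq$-negligible for $p < n$, then $\{H_\fm^p(D/I^tD)\}$ is $\fq$-negligible for $p < n - \depth M_\fq$.
\end{claim}

\begin{proof}
Write $\cH^p$ for $\cH_{\{\fm\}}^p$. By Lemma~\ref{lem:compare}~(1), we may replace the two towers by $\cH^p(M)$ and $\cH^p(D)$, for all $p \in \mathbb Z$.

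Let $K^\bullet$ be the Koszul cochain complex of $M$ on a set of generators of~$\fq$. Its terms are direct sums of copies of $M$ in non-negative degrees. Hence $\cH^p(K^\bullet)$ is negligible for $p < n$. Each $H^j(K^\bullet)$ is a finitely generated $D$-module; let $\rho_j$ be its rank. With $m = \depth M_\fq$, we have $\rho_j = 0$ for $j < m$ and $\rho_m > 0$. There are maps in both directions between $H^j(K^\bullet)$ and $D^{\rho_j}$ whose composites are multiplication by an element outside~$\fq$. So, modulo negligible towers, the spectral sequence
$$
E_2^{aj} = \cH^a(H^j(K^\bullet)) \Rightarrow \cH^{a+j}(K^\bullet)
$$
has $E_2^{aj} \cong \cH^a(D)^{\rho_j}$.

Suppose that some $\cH^a(D)$ is not negligible. Since $\cH^a(D) = 0$ for $a < -\mu$, we may take $a$ minimal. Every differential leaving the position $(a,m)$ has negligible target, and every differential entering it has negligible source. There are finitely many rows, so $E_\infty^{am}$ is not negligible. Thus $\cH^{a+m}(K^\bullet)$ is not negligible, and $a + m \geq n$.
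\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:nec}}]
Let $\fq \in \supp M \setminus Y$ and $\fp \in V(\fq + I) \cap Z$. Then $\fb \not\subset \fq$. We localize and assume that $A$ is local with maximal ideal $\fm = \fp$. Since $\fm \in Z$, there is a spectral sequence
$$
H_\fm^a(H_Z^j(M/I^tM)) \Rightarrow H_\fm^{a+j}(M/I^tM).
$$
It shows that $\{H_\fm^p(M/I^tM)\}$ is $\fq$-negligible for $p < n$.

Put $D = A/\fq$ and $\ell = \ell_I(\fm/\fq)$, and suppose that $\depth M_\fq + \dim D - \ell < n$. By the claim there are $0 \ne b \in D$ and $k$ such that
\begin{equation} \label{eq:D}
\text{$\{H_\fm^p(D/I^tD)\}$ is $(bD,k)$-null for $p \leq \dim D - \ell$.}
\end{equation}
If $ID = 0$, then $b$ annihilates $H_\fm^{\dim D}(D)$. This is impossible, since that module is non-zero and multiplication by $b$ on it is surjective. So $ID \ne 0$ and $\ell \geq 1$.

We next find a prime $\fq'$ of $D$ with $b \notin \fq'$ such that the dimension of $D' = D/\fq'$ and the analytic spread of $ID'$ are both equal to~$\ell$. Let $W$ be the blowing-up of $\spec D$ along~$ID$. Its closed fiber has dimension $\ell - 1$. Let $w$ be the generic point of a component of that dimension, and let $e$ generate $I\mathcal O_{W,w}$. Choose a prime $\mathfrak P$ of $\mathcal O_{W,w}$ which is maximal among those not containing~$be$. In the local domain $\mathcal O_{W,w}/\mathfrak P$, the element $be$ is a non-zero non-unit lying in every non-zero prime. Hence this domain has dimension one.

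Let $W' \subset W$ be the integral closed subscheme with generic point $\mathfrak P$, and put $\fq' = \mathfrak P \cap D$. Then $b \notin \fq'$. Since $e \notin \mathfrak P$, the scheme $W'$ is the blowing-up of $\spec D'$ along the non-zero ideal~$ID'$. It contains~$w$, so $ID'$ has analytic spread~$\ell$. The dimension formula for $W' \to \spec D'$ at $w$ gives $\dim D' = 1 + (\ell - 1) = \ell$, as required.

We have $\depth D_{\fq'} \leq \height \fq' \leq \dim D - \ell$. In view of \eqref{eq:D}, the claim applies to $D$ and $\fq'$. It yields $0 \ne b' \in D'$ and $k'$ such that
\begin{equation} \label{eq:sat}
b' \, (I^{t+k'}D' : \fm^\infty) \subset I^tD' \quad \text{for all $t \geq 1$}.
\end{equation}

The analytic spread of $ID'$ equals $\dim D'$. By the theorem of Burch and McAdam \cite[Section~5.4]{HS}, there is $m \geq 1$ such that $\fm$ is associated to the integral closure $\fa$ of~$I^mD'$. Take $y \in D' \setminus \fa$ with $\fm y \subset \fa$. As $I^mD'$ is a reduction of~$\fa$, there is $c$ such that
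$$
\fm^N y^N \subset \fa^N \subset I^{m(N-c)}D' \quad \text{for $N \geq c$}.
$$
By \eqref{eq:sat}, we get $b'y^N \in I^{m(N-c)-k'}D'$ for large~$N$. Let $v$ be a discrete valuation of rank one on the fraction field of $D'$ which is non-negative on~$D'$. Applying $v$, dividing by $N$ and letting $N \to \infty$, we obtain $v(y) \geq m\,v(ID')$. The valuative criterion for integral dependence now gives $y \in \fa$, a contradiction.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. Our first corollary is a uniform local-global principle. For $I = 0$ it follows from \cite[Corollary~3.2]{K1} and Faltings' converse.

\begin{cor}
Let $A$ be excellent of finite dimension and $M$ a finitely generated $A$-module. There is an integer $k$ with the following property.

Let $\fa$, $\fb$, $I$ be ideals and $n$ an integer. Suppose that for each prime $\fp$ there is $c$ such that $\{H_\fa^p(M/I^tM)_\fp\}$ is $(\fb^c,c)$-null for $p < n$. Then $\{H_\fa^p(M/I^tM)\}$ is $(\fb^k,k)$-null for $p < n$.
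\end{cor}

\begin{proof}
Theorem~\ref{thm:nec}, applied to each $A_\fp$, gives (1) for $Y = V(\fb)$ and $Z = V(\fa)$. The product $\prod_{\fq_\nu \in Y} \fq_\nu$ contains~$\fb^s$. So it suffices to enlarge the integer $k$ of Theorem~\ref{thm:main} until $k \geq s$.
\end{proof}

Let $(A,\fm)$ be local, $I \subset \fm$, and let $\ell(I,M)$ be the analytic spread of $I(A/\ann M)$. Burch and Brodmann \cite{Bur,Bro} showed that $\depth M/I^tM \leq \dim M - \ell(I,M)$ for large~$t$. For $M = A$, equality holds if the associated graded ring is Cohen--Macaulay~\cite{EH}. It can fail over a regular ring, as the example in the introduction shows.

\begin{cor} \label{cor:burch}
Let $(A,\fm)$ be a local ring satisfying \textup{(C1)--(C3)}, $M \ne 0$ a finitely generated module and $I \subset \fm$. The least $p$ such that $\{H_\fm^p(M/I^tM)\}$ is not $k$-null for any $k$ is
$$
\min_{\fq} \{\depth M_\fq + \dim A/\fq - \ell_I(\fm/\fq)\}.
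$$
If $M$ is Cohen--Macaulay, this number is $\dim M - \ell(I,M)$.
\end{cor}

\begin{proof}
Take $Y = \emptyset$ and $Z = \{\fm\}$ in Theorem~\ref{thm:main}. If $M$ is Cohen--Macaulay, then $\depth M_\fq + \dim A/\fq = \dim M$ for $\fq \in \supp M$. Moreover $\ell(I,M)$ is the maximum of $\ell_I(\fm/\fq)$ over these primes.
\end{proof}

Over a Gorenstein local ring, local duality turns this into a cohomological description of the analytic spread of~$I$. It is the largest $i$ for which no $k$ makes all the maps $\ext^i(A/I^t,A) \to \ext^i(A/I^{t+k},A)$ zero.

\begin{cor}
Let $V$ be a normal projective variety over a field, $L$ an ample line bundle and $S = \bigoplus_{j \geq 0} H^0(V,L^j)$. There is an integer $k$ with the following property.

Let $I \subset S_+$ be a homogeneous ideal whose analytic spread at $S_+$ is less than $\dim V$, and let $V_t \subset V$ be the subscheme defined by~$I^t$. For all $j$ and $t$, a section of $L^j$ on $V_t$ which extends to $V_{t+k}$ extends to~$V$.
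\end{cor}

\begin{proof}
The ring $S$ is a normal domain of dimension $\dim V + 1$. Take $M = S$, $Y = \emptyset$, $Z = \{S_+\}$ and $n = 2$, and let $\fq \subset S_+$. If $\height \fq \geq 2$, then $\depth S_\fq \geq 2$ and the inequality in (1) is automatic. Otherwise $\depth S_\fq + \height S_+/\fq = \dim V + 1$, and the inequality follows from the assumption on~$I$. Hence $\{H_{S_+}^1(S/I^t)\}$ is $k$-null with $k$ independent of~$I$. The degree $j$ part of $H_{S_+}^1(S/I^t)$ is the cokernel of $H^0(V,L^j) \to H^0(V_t,L^j)$.
\end{proof}

\section{The theorem on formal functions}

When $Y = Z$, the towers can be identified and not merely annihilated. Comparison theorems of this kind, with sufficient conditions and a fixed ideal, go back to \cite[Expos\'e~IX]{SGA2}. In this section we put $\ell_I(\fp/\fq) = 0$ if $I \not\subset \fp$.

\begin{thm} \label{thm:formal}
Suppose \textup{(C1)--(C3)}. For a finitely generated $A$-module $M$, an ideal $I$, a specialization-closed set $Z$ and an integer $n$, the following are equivalent\textup:
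\begin{enumerate}
\item $\depth M_\fq + \height \fp/\fq - \ell_I(\fp/\fq) \geq n$ whenever $\fq \notin Z$ and $\fp \in V(\fq) \cap Z$\textup;
\item there is $k$ such that, for each $p < n$, the module $H_Z^p(M)$ is finitely generated and
$$
\{H_Z^p(M)/I^tH_Z^p(M)\} \longrightarrow \{H_Z^p(M/I^tM)\}
$$
is a $k$-isomorphism.
\end{enumerate}
If $A$ is excellent of finite dimension, $k$ can be chosen to depend only on~$M$.
\end{thm}

\begin{proof}
Assume (2), and let $\fb$ be the annihilator of $\bigoplus_{p<n} H_Z^p(M)$. Then $V(\fb) \subset Z$, and $\{H_Z^p(M/I^tM)\}$ is $(\fb,k)$-null for $p < n$. Theorem~\ref{thm:nec} with $Y = Z$ gives the inequality in (1) when $I \subset \fp$. The same theorem for the zero ideal gives it when $I \not\subset \fp$.

Assume (1). Apply Lemma~\ref{lem:dev} to $M$, and let $Z_0$ be the union of the sets $V(\fq_\nu)$ with $\fq_\nu \in Z$. If $\fq_\nu \in Z$, then $\RG_Z C(\fq_\nu) = C(\fq_\nu)$ has finitely generated cohomology supported in~$Z_0$. If $\fq_\nu \notin Z$, then for $\fp \in V(\fq_\nu) \cap Z$ we have
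$$
j_\nu + \height \fp/\fq_\nu \geq \depth M_{\fr_\nu} + \height \fp/\fr_\nu \geq n,
$$
so $\Gamma_Z C(\fq_\nu)[-j_\nu]$ is concentrated in degrees at least~$n$. It follows that $H_Z^p(M)$ is finitely generated and supported in $Z_0$ for $p < n$.

Put $G = \tau^{<n}\RG_Z(M)$ and form a triangle $G \to M \to X$ in $D_f^b(A)$. Applying $\RG_{Z_0}$ to the triangle $G \to \RG_Z(M) \to \tau^{\geq n}\RG_Z(M)$ identifies $G$ with $\tau^{<n}\RG_{Z_0}(M)$, compatibly with the maps to~$M$. There are finitely many possible sets~$Z_0$, and each $\RG_{Z_0}(M)$ is bounded. So only finitely many complexes $G$ and $X$ occur, up to isomorphism, as $I$, $Z$ and $n$ vary. We may therefore choose all the constants below in terms of $M$ alone in case~(U).

If $\fq \notin Z$, then $X_\fq \cong M_\fq$. If $\fq \in Z$, then $\depth X_\fq \geq n$, because $\RG_Z(X) \cong \tau^{\geq n}\RG_Z(M)$. Since $\ell_I(\fp/\fq) \leq \height \fp/\fq$, the complex $X$ satisfies (A) with $Y = \emptyset$. By Theorem~\ref{thm:suff}, the tower $\cH_Z^p(X)$ is $k$-null for $-1 \leq p < n$, with a constant~$k$.

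For $0 \leq p < n$, the map in (2) is the composite
$$
\{H^p(G)/I^tH^p(G)\} \to \cH_Z^p(G) \to \cH_Z^p(M) \to \{H_Z^p(M/I^tM)\}.
$$
The middle arrow is a $k$-isomorphism by the preceding paragraph. Since $G$ is supported in~$Z$, we have $\cH_Z^p(G) = \{H^p(G \lt_A \Lambda_t)\}$. So Lemma~\ref{lem:compare} applies to the first and the last arrow, and (2) follows.
\end{proof}

For a proper morphism no numerical condition is needed. The following uniform version of Grothendieck's theorem \cite[4.1]{EGA3} is a more direct consequence of Theorem~\ref{thm:MMRS}.

\begin{thm}
Let $A$ be excellent of finite dimension, $V$ a proper $A$-scheme and $\mathcal F$ a coherent sheaf on~$V$. There is an integer $k$ such that
$$
\{H^p(V,\mathcal F)/I^tH^p(V,\mathcal F)\} \longrightarrow \{H^p(V,\mathcal F/I^t\mathcal F)\}
$$
is a $k$-isomorphism for every ideal $I$ of $A$ and every $p \geq 0$.
\end{thm}

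\begin{proof}
Let $X$ be the alternating \v Cech complex of $\mathcal F$ for a finite affine open cover of~$V$, say in degrees $0$ to~$m$. Then $X \in D_f^b(A)$, and $X/I^tX$ computes the cohomology of $\mathcal F/I^t\mathcal F$.

Each term of $X$ is a finite direct sum of modules $N$, each finitely generated over some polynomial ring $B$ over~$A$. We have
$$
\tor_i^A(N,A/I^t) = \tor_i^B(N,B/I^tB).
$$
By Lemma~\ref{lem:tor}, these towers are null for $0 < i \leq m$, with a constant independent of~$I$. The spectral sequence $\tor_i^A(X^j,A/I^t) \Rightarrow H^{j-i}(X \lt_A A/I^t)$ then shows that
$$
\{H^p(X \lt_A A/I^t)\} \to \{H^p(X/I^tX)\}
$$
is a $k'$-isomorphism for $p \geq 0$, with $k'$ independent of~$I$. It remains to compose with the map of Lemma~\ref{lem:compare}~(2).
\end{proof}

\end{document}
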